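\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Large global solutions for hyperbolic liquid crystals]
{Large global solutions of the 2-D Ericksen--Leslie hyperbolic liquid crystal
model, uniformly in the viscosity}
\author{Claude}
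\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simplified hyperbolic Ericksen--Leslie system in the plane, with
viscosity $0\le\nu\le1$. We prove that every smooth compactly supported radial
director wave, of any size, is globally stable under localized perturbations
without symmetry. The stability threshold is independent of $\nu$, provided that
a modified vorticity is initially a small multiple of $\nu$. This holds for every
motion that starts from rest. In particular we obtain global smooth solutions of
the inviscid model. The solutions scatter, and the inviscid limit holds uniformly
for all time. There are two main ingredients: (i) a circulation law, which gives
decay of the velocity without using dissipation; (ii) a ghost weight energy whose
growth rate does not depend on the number of vector fields.
\end{abstract}

\maketitle

\section{Introduction}

The theory of Ericksen \cite{E} and Leslie \cite{L} describes a nematic liquid
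crystal by a velocity $u$ and a unit director $d$. If the inertia of the director
is retained, then $d$ is a wave map for the acoustical metric of the flow. We
consider the simplified model on $\R^+\times\R^2$, with $d\in\mathbb S^1$:
\begin{equation}\label{EL}
\left\{\begin{aligned}
&\pa_tu+u\cdot\nabla u+\nabla p=\nu\Delta u-\dv(\nabla d\odot\nabla d),
\qquad \dv u=0,\\
&D_t^2d-\Delta d=(|\nabla d|^2-|D_td|^2)d,\qquad D_t=\pa_t+u\cdot\nabla .
\end{aligned}\right.
\end{equation}

Jiang and Luo \cite{JL} proved local well-posedness for the general system, and
global well-posedness for small data when the director is damped. Without damping,
small data in three dimensions were treated by Cai and Wang \cite{CW} and by
Huang, Jiang, Luo and Zhao \cite{HJLZ}. In the plane, Huang, Jiang and Zhao
\cite{HJZ} obtained almost global existence for small data. X.~Wang \cite{W}
improved this to global existence and scattering, by finding a null structure in
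the elastic force. In these global results the director is close to a constant,
and the viscosity is fixed and positive. Large data have been studied mainly for
Poiseuille flows, where symmetry leaves one space variable; see \cite{CHXZ} and
the references there.

This paper removes both restrictions. We construct global smooth solutions with
large director and no symmetry, and the estimates persist down to $\nu=0$.

As in \cite{HJZ}, write $d=(\cos\phi,\sin\phi)$. Then \eqref{EL} becomes
\begin{equation}\label{sys}
\pa_tu+u\cdot\nabla u+\nabla p=\nu\Delta u-\dv(\nabla\phi\otimes\nabla\phi),
\qquad \dv u=0,\qquad D_t^2\phi=\Delta\phi .
\end{equation}
Put $P=D_t\phi$, $F=\nabla\phi$ and $\Phi=(F,P)$. Fix $R\ge1$ and \emph{radial}
functions $\bar\phi_0,\bar P_0\in C_c^\infty(B_R)$ of any size. Let $\bar\phi$ be
the solution of $\pa_t^2\bar\phi=\Delta\bar\phi$ with these data, and let
$\bar\Phi=(\bar F,\bar P)=(\nabla\bar\phi,\pa_t\bar\phi)$. Its elastic force is a
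gradient, so $(0,\bar\phi)$ solves \eqref{sys} for every $\nu$.

\begin{theorem}\label{main}
There are $N\in\mathbb N$, $\ep_0>0$ and $C$, depending only on
$R,\bar\phi_0,\bar P_0$, with the following property. Let $0\le\nu\le1$ and
$0<\ep\le\ep_0$. Let $u_0\in L^2$ be divergence free, let
$\curl u_0,\phi_0,P_0\in C_c^\infty(B_R)$, and assume
\begin{equation}\label{data}
\|\phi_0-\bar\phi_0\|_{H^{N+1}}+\|P_0-\bar P_0\|_{H^{N+1}}\le\ep,\qquad
\|\curl(u_0+P_0\nabla\phi_0)\|_{H^N}\le\ep\nu .
\end{equation}
Then \eqref{sys} has a unique global smooth solution with
$(u,\phi,D_t\phi)|_{t=0}=(u_0,\phi_0,P_0)$. For all $t\ge0$ it satisfies:

(i) Uniform bounds:
\[
\|(u,\Phi-\bar\Phi)(t)\|_{H^3}+\int_0^\infty\|\nabla u\|_{L^\infty}\,ds\le C\ep .
\]

(ii) Decay estimates:
\[
\|u(t)\|_{L^2}\le C\ep\jp t^{-1/5},\qquad
\|u(t)\|_{L^\infty}+\|(\Phi-\bar\Phi)(t)\|_{W^{1,\infty}}\le C\ep\jp t^{-1/2}.
\]

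(iii) Scattering: there is a finite energy free wave $\phi_+$ with
\[
\|\Phi(t)-(\nabla\phi_+,\pa_t\phi_+)(t)\|_{L^2}\le C\ep\jp t^{-1/16}.
\]
\end{theorem}

\begin{theorem}[Inviscid limit]\label{limit}
Let $(\phi_0,P_0)$ be as in Theorem \ref{main}, and let
$\curl(u_0+P_0\nabla\phi_0)=0$. Let $(u^\nu,\Phi^\nu)$, $0\le\nu\le1$, be the
solutions with these data. There are $c,C>0$, depending only on
$R,\bar\phi_0,\bar P_0$, such that
\[
\sup_{t\ge0}\|(u^\nu-u^0,\Phi^\nu-\Phi^0)(t)\|_{L^2}\le C\nu^{c}.
\]
\end{theorem}

For the system of \cite{HJZ,W}, where $\nu=1$, the conditions \eqref{data}
describe a full neighborhood of each radial datum among data localized in $B_R$.
The uniformity in $\nu$ gives more.

\begin{corollary}\label{cor}
Let $\nu=1$ and $\bar P_0=0$. Let $h\in C_c^\infty(B_R)$ satisfy
$\|h-\bar\phi_0\|_{H^{N+1}}\le\ep_0$. For every $L\ge1$, the solution that starts
from rest with
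\[
u_0=0,\qquad P_0=0,\qquad \phi_0(x)=L\,h(x/L)
\]
is global and smooth, and it scatters.
\end{corollary}

\begin{proof}
If $(u,\phi)$ solves \eqref{sys} with viscosity $1/L$, then
$(u,L\phi)(t/L,x/L)$ solves it with viscosity $1$.
\end{proof}

The energy of these data is $\frac12L^2\|\nabla h\|_{L^2}^2$. If $h$ is not
radial, their distance from the radial data also tends to infinity with $L$, and
the director winds around $\mathbb S^1$ arbitrarily many times.

\begin{remark}
For $\nu=0$, the second condition in \eqref{data} means
$u_0=-\PP(P_0\nabla\phi_0)$, where $\PP$ is the Leray projector. It plays the role
of irrotationality in the Euler--Poisson system \cite{G}. Some such condition is
necessary for (ii), since steady Euler vortices with constant director solve the
inviscid system.
\end{remark}

\begin{remark}
We do not settle global regularity for arbitrary large data, nor for the inviscid
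system with arbitrary small vorticity. The integer $N$ grows with the size of
$\bar\phi$. The exponents $1/5$ and $1/16$ are not optimized.
\end{remark}

There are two obstacles. First, the decay of $u$ in \cite{HJZ,W} comes from the
heat flow, which is unavailable when $\nu=0$ and ineffective for $t\le1/\nu$.
Second, the large wave $\bar\phi$ puts a term $C/t$ with a large constant into the
energy inequality. We overcome them as follows.

\medskip
\emph{1. A circulation law.} The modified vorticity $q=\curl(u+P\nabla\phi)$ is
transported when $\nu=0$. For $\nu>0$ its source carries a factor $\nu$. Hence $u$
is the sum of a viscous part of size $O(\nu)$ and the explicit quadratic
expression $-\PP(P\nabla\phi)$. For inviscid complex fluids, circulation theorems
of this kind are known from geometric mechanics \cite{GR}.

\medskip
\emph{2. A null form.} The curl of $P\nabla\phi$ is the Jacobian
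$\nabla P\wedge\nabla\phi$. It vanishes for radial waves, and in general it decays
like $t^{-3/2}$ in $L^2$. This is closely related to the null structure of
\cite{W}.

\medskip
\emph{3. A growth rate independent of the order.} We use Alinhac's ghost weight
\cite{A}, together with the observation of \cite{HJZ} that it also controls
$u/\jp{t-r}$. With a suitable ordering of the vector fields, the energy of order
$N$ grows at most like $t^{2K}$, where $K$ is large but independent of $N$.

\medskip
\emph{4. Descent in the order.} By the first two points, giving up five vector
fields lowers the growth exponent by a fixed amount. If $N\gg K$, the energies of
order about $N/2$ are therefore bounded.

\medskip
The weighted estimates follow Klainerman and Sideris \cite{KS}. The use of
incompressibility near the light cone comes from elastodynamics \cite{LSZ,Lei}.
The closest precedent for a global inviscid limit in the plane is the work of Cai,
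Lei, Lin and Masmoudi \cite{CLLM} on small viscoelastic flows. For the stability
of large solutions of quasilinear wave equations, see \cite{A2}.

Section 2 derives the circulation law. Section 3 states the bootstrap proposition
and deduces both theorems from it. Sections 4, 5 and 6 contain the decay, weighted
and energy estimates, and Section 7 closes the bootstrap.

\medskip
{\bf Notations.} We write $r=|x|$, $\om=x/r$, $w^\perp=(-w_2,w_1)$,
$\jp s=(1+s^2)^{1/2}$, and
\[
\tau=\jp t,\qquad \sigma=t-r,\qquad ((\nabla u)^TF)_i=\pa_iu\cdot F .
\]
Constants denoted by $C$ or implicit in $\les$ may depend on
$R,\bar\phi_0,\bar P_0,N$, but never on $\nu,\ep$ or time. We use the regions
\[
\mathcal I=\{r\le\tau/4\},\qquad \mathcal I'=\{r\le\tau/2\},\qquad
\mathcal O=\{r\ge\tau/4\}.
\]
On $\mathcal I'$ we have $\jp\sigma\sim\tau$. The space $L^2_r$ is taken with the
measure $r\,dr$.

\section{Reformulation and the circulation law}

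\subsection{The first order system}
After a change of pressure, \eqref{sys} reads
\begin{equation}\label{first}
D_tu+\nabla p=\nu\Delta u-F\dv F,\qquad
D_tF+(\nabla u)^TF=\nabla P,\qquad D_tP=\dv F,
\end{equation}
with $\dv u=\curl F=0$. The coupling loses no derivative, because
\begin{equation}\label{skew}
\int (w\cdot F)\dv f+f\cdot(\nabla w)^TF\,dx=-\int w_j\,\pa_iF_j\,f_i\,dx .
\end{equation}
The classical energy method (as in \cite[Ch.~3]{MB}) thus gives, for every
$\nu\ge0$, a unique local solution $(u,\Phi)\in C_tH^s$ for all $s$. It continues
as long as its $H^3$ norm is bounded. For our data, $\phi$ and $P$ have compact
support at each time. The vorticity solves a transport--diffusion equation with a
smooth compactly supported source, so it is a Schwartz function with zero integral.
Consequently all the norms used below are finite and continuous in time.

\subsection{The circulation law}
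Define
\[
v=\PP(PF),\qquad U=u+v,\qquad \chi=\curl v=\nabla P\wedge F,\qquad q=\curl U .
\]

\begin{lemma}
We have
\begin{equation}\label{kelvin}
\pa_tU+\PP(q\,u^\perp)=\nu\Delta(U-v),\qquad D_tq=\nu\Delta(q-\chi).
\end{equation}
In particular, if $\nu=0$ and \eqref{data} holds, then $U\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{first}, $(D_t+(\nabla u)^T)(PF)=F\dv F+\nabla(P^2/2)$. Adding the
momentum equation cancels the elastic force, so
$(D_t+(\nabla u)^T)(u+PF)=\nu\Delta u$ up to a gradient. Now use
\begin{equation}\label{lie}
u\cdot\nabla w+(\nabla u)^Tw=\nabla(u\cdot w)+(\curl w)\,u^\perp ,
\end{equation}
and apply $\PP$ or $\curl$.
\end{proof}

\section{Preliminaries and the main proposition}

\subsection{Vector fields and function spaces}
Let $S=t\pa_t+r\pa_r$. Let $\Omega=\pa_\theta$ on scalars, and
$\Omega w=\pa_\theta w-w^\perp$ on vector fields. For $\al\in\mathbb N^4$ put
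\[
h_\al=\pa_1^{\al_1}\pa_2^{\al_2}\Omega^{\al_3}S^{\al_4}h,\qquad
\tilde h_\al=\pa_1^{\al_1}\pa_2^{\al_2}\Omega^{\al_3}(S-1)^{\al_4}h .
\]
The ordinary derivatives stand on the left, which matters in Section 6. Any other
product of these fields is a linear combination of ordered products of no greater
length. The fields commute with $\PP$ and preserve divergence free and gradient
fields, and $F_\al=\nabla\tilde\phi_\al$. As exceptions to this notation, we set
$q_\al=\curl U_\al$ and $\chi_\al=\curl v_\al$, and similarly with tildes. Let
\[
|h|_{[k]}=\sum_{|\al|\le k}|h_\al|,\qquad
\|h\|_{[k]}=\sum_{|\al|\le k}\|h_\al\|_{L^2},\qquad
\|\nabla h\|_{[k]}=\sum_{|\al|\le k}\|\nabla h_\al\|_{L^2}.
\]

Write $\Psi=(f,\pi)=\Phi-\bar\Phi$. Below, $\sum$ denotes the sum over
$\be+\ga=\al$ with the coefficients $\binom\al\be$. Commuting the fields through
\eqref{first} and \eqref{kelvin} gives
\begin{align}
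&\pa_tu_\al+\nabla p_\al=\nu\Delta\tilde u_\al
-\sum\big(u_\be\cdot\nabla u_\ga+F_\ga\dv f_\be+f_\be\dv\bar F_\ga\big),\label{ua}\\
&\pa_t\Psi_\al-(\nabla\pi_\al,\dv f_\al)=-\NN_\al,\qquad
\NN_\al=\sum\big(u_\be\cdot\nabla\Phi_\ga+((\nabla u_\be)^TF_\ga,0)\big),\label{pa}\\
&\pa_tU_\al+\PP\sum q_\ga u_\be^\perp=\nu\Delta(\tilde U_\al-\tilde v_\al),\qquad
\pa_tq_\al+\sum u_\be\cdot\nabla q_\ga=\nu\Delta(\tilde q_\al-\tilde\chi_\al).\label{Ua}
\end{align}
In \eqref{ua} the gradient $\bar F\dv\bar F$ has been absorbed in the pressure.
Since $F\dv F=\dv(F\otimes F-\frac12|F|^2I)$, the pressure $p_\al$ is a sum of
operators of order zero applied to the products $u_\be\otimes u_\ga$,
$f_\be\otimes\bar F_\ga$ and $f_\be\otimes f_\ga$.

For a pair $\Phi'=(\nabla\phi',P')$ define
\[
X_k[\Phi']=\|\Phi'\|_{[k]}+\sum_{|\al|\le k-1}\|\jp\sigma\nabla\Phi'_\al\|_{L^2},
\]
and put
\[
X_k=X_k[\Psi],\qquad E_k=\|u\|_{[k]}^2+\|\Psi\|_{[k]}^2 .
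\]
The vector fields map $\bar\phi$ to free waves with smooth compactly supported
data. By the linear theory \cite[\S6.2]{H}, for every $\ga$,
\begin{equation}\label{bg}
|\bar\phi_\ga|+\jp\sigma^{3/2}|\bar\Phi_\ga|+\jp\sigma^{5/2}|\nabla\bar\Phi_\ga|
\les\tau^{-1/2}.
\end{equation}
In particular $X_k[\bar\Phi]\les1$. We fix
\[
A=\sup_{t,x}\ \tau^{1/2}\jp\sigma\,(|\bar F|+|\nabla\bar\Phi|),\qquad
K=\lceil C_0(1+A^2)\rceil,
\]
where $C_0\ge1$ is the absolute constant in \eqref{key} below, and
\[
N=160K+40,\qquad M=N/2+12 .
\]
A multi-index is called \emph{low} if its length is at most $N/2$. If
$|\be+\ga|\le N$, then $\be$ or $\ga$ is low.

At $t=0$ we have $S=r\pa_r$. Each $q_\al(0)$ is supported in $B_R$ and has zero
integral. Also $v=\PP(Pf+\pi\bar F)$, because $\bar P\bar F$ is a gradient.
Therefore \eqref{data} implies
\begin{equation}\label{init}
\sum_{|\al|\le N}\|U_\al(0)\|_{\dot H^{-1/2}\cap\dot H^1}\les\ep\nu,\qquad
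E_N(0)^{1/2}+X_N(0)\les\ep .
\end{equation}

\subsection{The bootstrap proposition and the proofs of the theorems}

\begin{proposition}\label{boot}
Let $\ep$ be small and $\ep_1=\ep^{1/2}$. Assume \eqref{data}, and assume that for
$t\in[0,T]$,
\begin{gather}
\operatorname{supp}(\phi,P)(t)\subset\{r\le t+R+1\},\qquad X_M\le\ep_1,\label{H1}\\
\jp{\nu t}^{1/5}\|U\|_{[M+1]}+\jp{\nu t}^{5/8}\|\nabla U\|_{[M+1]}
+\nu\int_0^t\sum_{|\al|\le M}\|\nabla U_\al\|_{L^\infty}ds\le\ep_1\nu .\label{H2}
\end{gather}
Then these bounds hold with $C\ep$ in place of $\ep_1$, and with $R+\frac12$ in
place of $R+1$. Moreover,
\begin{equation}\label{concl}
\|u\|_{[M]}\les\ep\tau^{-1/5},\qquad \|\NN_0\|_{L^2}\les\ep\tau^{-17/16}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{init} and continuity, the conclusions of Proposition \ref{boot} hold
throughout the interval of existence. They bound the $H^3$ norm, so the solution
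is global. Statements (i) and (ii) follow from the proposition and from
\eqref{pt} and \eqref{ulow}--\eqref{ulow2} below, used with $C\ep$ in place of
$\ep_1$. The left side of \eqref{pa} generates a unitary group on $L^2$, so (iii)
follows from \eqref{concl} and Duhamel's formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Let $\delta u=u^\nu-u^0$, $\delta\Phi=\Phi^\nu-\Phi^0$ and
$y=\|(\delta u,\delta\Phi)\|_{L^2}^2$. Both solutions satisfy
$\|\Phi\|_{W^{1,\infty}}\les\tau^{-1/2}$. Subtracting the two systems
\eqref{first} and using \eqref{skew}, we get
\[
y'\les\big(\|\nabla u^\nu\|_{L^\infty}+\|\nabla u^0\|_{L^\infty}\big)y
+\tau^{-1/2}\|\delta u\|_{L^2}\|\delta\Phi\|_{L^2}+\nu\|\nabla u^0\|_{L^2}^2 .
\]
Since $\delta u=U^\nu-\PP(P^\nu F^\nu-P^0F^0)$, we have
$\|\delta u\|_{L^2}\les\nu+\tau^{-1/2}\|\delta\Phi\|_{L^2}$. Gronwall's inequality
now gives $y\les\nu\tau^{C_1}$ for some $C_1\ge1$. Thus $y\les\nu^{1/2}$ up to the
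time $T=\nu^{-1/(2C_1)}$. For $t\ge T$, \eqref{concl} and \eqref{pa} give
$\|\delta u(t)\|_{L^2}\les T^{-1/5}$ and
$\|\delta\Phi(t)\|_{L^2}\le\|\delta\Phi(T)\|_{L^2}+CT^{-1/16}$.
\end{proof}

From now on we assume the hypotheses of Proposition \ref{boot}.

\section{Decay estimates}

\subsection{Decay estimates of the angle}

\begin{lemma}\label{sob}
For any $h$ we have $\|h\|_{L^2_rL^\infty_\theta}\les\|h\|_{[1]}$. If $\dv w=0$,
then
\begin{equation}\label{div}
r\|w\cdot\om\|_{L^2_\theta}\les\|w\|_{[1]},\qquad
r|w\cdot\om|\les\|w\|_{[2]},\qquad r|\om\cdot\pa_iw|\les|w|_{[1]} .
\end{equation}
For any pair $\Phi'$ and $2\le p<\infty$,
\begin{equation}\label{Lp}
\|\Phi'_\al\|_{L^p(\mathcal I')}\les\tau^{2/p-1}X_{|\al|+1}[\Phi'],
\end{equation}
and
\begin{equation}\label{pt}
\begin{aligned}
|\Phi'_\al|+\jp\sigma|\nabla\Phi'_\al|&\les\tau^{-1/2}X_{|\al|+3}[\Phi']
&&\text{on }\mathcal O,\\
\tau^{-1/8}|\Phi'_\al|+|\nabla\Phi'_\al|&\les\tau^{-1}X_{|\al|+3}[\Phi']
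&&\text{on }\mathcal I'.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The first claim is the Sobolev inequality on circles. If $\dv w=0$, then
$\pa_r(r\,w\cdot\om)=-\pa_\theta(w\cdot\om^\perp)$. Multiplying by $r\,w\cdot\om$
and integrating over $\{|x|\ge r\}$ gives the first bound in \eqref{div}. The
second follows by applying the first to $w$ and $\Omega w$. The third follows from
$\nabla=\om\pa_r+r^{-1}\om^\perp\pa_\theta$ and
$\om\cdot\pa_rw=-r^{-1}\om^\perp\cdot\pa_\theta w$.

Estimate \eqref{Lp} is the Sobolev inequality on a disc of radius $\tau/2$. On
$\mathcal O$, apply the standard inequality
$r^{1/2}|h|\les\sum_{j,l\le1}\|\pa_r^j\pa_\theta^lh\|_{L^2}$ to $\Phi'_\al$ and to
$\jp\sigma\nabla\Phi'_\al$. On $\mathcal I'$, the embedding $H^2\subset L^\infty$
at unit scale bounds $\nabla\Phi'_\al$. This bound and \eqref{Lp} with $p=16$ then
bound $\Phi'_\al$.
\end{proof}

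The bounds \eqref{div} apply to $w=f_\ga^\perp$, and so they control the angular
component $f_\ga\cdot\om^\perp$.

\subsection{Decay estimates of the velocity}
We begin with the quadratic part $v$.

\begin{lemma}\label{null}
For $|\al|\le k\le N-4$,
\begin{equation}\label{v1}
\tau^{1/2}\|v_\al\|_{L^2}+\tau^{5/4}\|v_\al\|_{L^4}
+\tau^{3/2}\|\nabla v_\al\|_{L^2}\les X_{k+4}.
\end{equation}
Consequently $\|v_\al\|_{W^{1,\infty}}\les\tau^{-5/4}X_{k+6}$ for
$|\al|\le k\le N-6$.
\end{lemma}

\begin{proof}
Let $\Phi^1,\Phi^2\in\{\bar\Phi,\Psi\}$, write $\Phi^j=(F^j,P^j)$ with
$F^j=\nabla\phi^j$, and put $Q=\nabla P^1_\be\wedge F^2_\ga$. We claim that
\begin{equation}\label{bil}
\tau^{1/2}\|P^1_\be F^2_\ga\|_{L^2}+\tau\|Q\|_{L^1}+\tau^{3/2}\|Q\|_{L^2}
\les X_{|\be|+4}[\Phi^1]\,X_{|\ga|+4}[\Phi^2].
\end{equation}
The first term is bounded by \eqref{pt}. On $\mathcal I$, the factor
$\nabla P^1_\be$ gains $\tau^{-1}$ in $L^2$. We place $F^2_\ga$ in $L^2$, or in
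$L^\infty$ by \eqref{pt}. On $\mathcal O$,
\[
Q=\frac1r\Big(\jp\sigma\pa_rP^1_\be\cdot\frac{\pa_\theta\tilde\phi^2_\ga}{\jp\sigma}
-\pa_\theta P^1_\be\cdot\pa_r\tilde\phi^2_\ga\Big).
\]
By the support condition and Hardy's inequality in $r$,
\[
\|\pa_\theta\tilde\phi^2_\ga/\jp\sigma\|_{L^2(\mathcal O)}
\les\|\pa_r\pa_\theta\tilde\phi^2_\ga\|_{L^2}\les\|F^2_\ga\|_{[1]} .
\]
The factors $\jp\sigma\pa_rP^1_\be$ and $\pa_\theta P^1_\be$ are bounded in $L^2$,
and they gain $\tau^{-1/2}$ in $L^\infty(\mathcal O)$. This proves \eqref{bil}.

Recall that $v=\PP(Pf+\pi\bar F)$. Every term of $v_\al$ therefore has at least
one factor from $\Psi$. If it has two, one of them is low and is bounded by
\eqref{H1}. Hence
\[
\tau^{1/2}\|v_\al\|_{L^2}+\tau\|\chi_\al\|_{L^1}+\tau^{3/2}\|\chi_\al\|_{L^2}
\les X_{k+4}.
\]
Finally $\|\nabla v_\al\|_{L^2}=\|\chi_\al\|_{L^2}$ and
$\|v_\al\|_{L^4}\les\|\chi_\al\|_{L^{4/3}}
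\le\|\chi_\al\|_{L^1}^{1/2}\|\chi_\al\|_{L^2}^{1/2}$.
The last statement follows by Sobolev embedding.
\end{proof}

Splitting frequencies at $\rho\le1$ gives
\begin{equation}\label{split}
\|h\|_{L^\infty}\les\rho\|h\|_{L^2}+\rho^{-1/8}\|\nabla h\|_{H^1}.
\end{equation}
Take $\rho=\jp{\nu t}^{-1/2}$, and note that $\nu\jp{\nu t}^{-b}\le\tau^{-b}$ for
$0\le b\le1$. Then \eqref{H1}, \eqref{H2} and Lemma \ref{null} yield
\begin{equation}\label{ulow}
\tau^{1/5}\|u\|_{[M-6]}+\tau^{5/8}\|\nabla u\|_{[M-6]}\les\ep_1,
\end{equation}
and, for $|\al|\le M-6$,
\begin{equation}\label{ulow2}
\|U_\al\|_{L^\infty}\les\ep_1\nu\jp{\nu t}^{-9/16},\qquad
\|u_\al\|_{L^\infty}\les\ep_1\tau^{-9/16},\qquad
\int_0^T\|\nabla u_\al\|_{L^\infty}dt\les\ep_1 .
\end{equation}
We collect the integrable rates in the function
\[
g(t)=\tau^{-9/8}+\nu\jp{\nu t}^{-9/8}
+\sum_{\al\text{ low}}\big(\|\nabla U_\al\|_{L^\infty}+\|v_\al\|_{W^{1,\infty}}\big),
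\qquad \int_0^Tg\,dt\les1 .
\]

The next two lemmas concern the viscous part $U$. Since $U=0$ for $\nu=0$, we
assume $\nu>0$ when we estimate it. The difference $\tilde U_\al-U_\al$ is a
combination of terms with fewer factors $S$. We therefore sum the energy
identities with weights $\kappa^{\al_4}$, where $\kappa$ is a small constant. The
dissipation then absorbs these terms.

\begin{lemma}\label{crude}
Let $4\le k\le N$ and $\frac1{16}\le p\le K$. If $X_k\les\ep\tau^p$, then
$\|u\|_{[k-4]}\les\ep\tau^{p-1/16}$.
\end{lemma}

\begin{proof}
Let $j=k-4$ and $y=\sum_{|\al|\le j}\kappa^{\al_4}\|U_\al\|_{L^2}^2$. Multiply the
first equation of \eqref{Ua} by $U_\al$, and consider
$\int q_\ga\,u_\be^\perp\cdot U_\al\,dx$.

If $\ga=\al$, this is $\les\|\nabla u\|_{L^\infty}y$ by \eqref{lie}. If $\ga$ is
low, it is $\les g\,(y+\|v\|_{[j]}^2)$. In the remaining case $\be$ is low and
$|\ga|<j$. Writing $u_\be=U_\be-v_\be$ and using \eqref{ulow2}, we bound it by a
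constant times
\[
\|v_\be\|_{L^\infty}y+\|U_\be\|_{L^\infty}\|\nabla U\|_{[j]}\,y^{1/2}
\les g\,y+\ep_1\nu\|\nabla U\|_{[j]}^2 .
\]
The last term is absorbed by the dissipation. With \eqref{v1} we obtain
\[
y'\les g\,(y+\|v\|_{[j]}^2)+\|\nabla v\|_{[j]}^2
\les g\,y+\ep^2\big(g\,\tau^{2p-1}+\tau^{2p-3}\big).
\]
Hence $y\les\ep^2\tau^{2p-1/8}$. The bound for $v$ is \eqref{v1}.
\end{proof}

\begin{lemma}\label{fine}
If $X_{M+7}\les\ep\tau^{1/16}$, then \eqref{H2} holds with $C\ep$ in place of
$\ep_1$, and $\|u\|_{[M+1]}\les\ep\tau^{-1/5}$.
\end{lemma}

\begin{proof}
We use a negative Sobolev norm to obtain decay, as in \cite{GW}. By Lemma
\ref{null}, for $|\al|\le M+1$,
\begin{equation}\label{vv}
\|v_\al\|_{L^4\cap L^\infty}\les\ep\tau^{-9/8},\qquad
\|\chi_\al\|_{H^2}\les\ep\tau^{-11/8}.
\end{equation}
Let $Z,Z_+,Y,D$ be the sums
$\sum_{|\al|\le M+1}\kappa^{\al_4}\|U_\al\|^2_{\dot H^s}$ for
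$s=-\frac12,\frac12,1,2$, respectively.

\emph{Step 1. The bound for $Z$.} We have $L^{4/3}\subset\dot H^{-1/2}$ and
$\dot H^{1/2}\subset L^4$. The first equation of \eqref{Ua} and \eqref{vv}
therefore give
\[
Z'+c\nu Z_+\les Z^{1/2}\big(Y^{1/2}Z_+^{1/2}+\ep\tau^{-9/8}Y^{1/2}
+\ep\nu\tau^{-11/8}\big).
\]
By \eqref{H2}, $Y\les\nu^2\jp{\nu t}^{-5/4}$. Hence
\[
Z'\les\nu\jp{\nu t}^{-5/4}Z+\ep\nu\tau^{-9/8}Z^{1/2},
\]
and \eqref{init} gives $Z\les\ep^2\nu^2$.

\emph{Step 2. The bound for $Y$.} Multiply the second equation of \eqref{Ua} by
$q_\al$. The transport term with $\ga=\al$ vanishes. For $\ga\ne\al$, the
Gagliardo--Nirenberg inequalities
\[
\|q_\al\|_{L^4}\les\|U_\al\|_{L^2}^{1/4}D^{3/8},\qquad
\|U_\be\|_{L^4}\les\|U_\be\|_{L^2}^{3/4}D^{1/8}
\]
give
\[
\Big|\int q_\al\,u_\be\cdot\nabla q_\ga\,dx\Big|
\les\|U\|_{[M+1]}D+\|v_\be\|_{L^\infty}Y\les\ep_1\nu D+\tau^{-9/8}Y .
\]
The source $\nu\Delta\tilde\chi_\al$ can be estimated with or without an
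integration by parts. Thus
\begin{equation}\label{Y}
Y'+c\nu D\les\tau^{-9/8}Y+\ep\nu\tau^{-11/8}\min(Y^{1/2},D^{1/2}).
\end{equation}
For $t\le1/\nu$ we choose $Y^{1/2}$ in the minimum and get
$Y+\nu\int_0^tD\les\ep^2\nu^2$.

For $s=\nu t\ge1$ we choose $D^{1/2}$ and multiply \eqref{Y} by $s^{5/4}$. By
interpolation $Y\le Z^{2/5}D^{3/5}$, so
$s^{1/4}Y\le\delta s^{5/4}D+C_\delta s^{-5/4}Z$ for any $\delta>0$. Hence
\[
(s^{5/4}Y)'+\tfrac c2\nu s^{5/4}D
\les\tau^{-9/8}s^{5/4}Y+\ep^2\nu^3s^{-5/4}+\ep^2\nu s^{5/4}t^{-11/4}.
\]
The integral of the last two terms over $t\ge1/\nu$ is $\les\ep^2\nu^2$. Therefore,
for all $t\le T$,
\begin{equation}\label{YD}
\jp{\nu t}^{5/4}Y+\nu\int_0^t\jp{\nu t'}^{5/4}D\,dt'\les\ep^2\nu^2 .
\end{equation}

\emph{Step 3. Conclusion.} By interpolation,
$\|U\|_{[M+1]}\les Z^{1/3}Y^{1/6}\les\ep\nu\jp{\nu t}^{-5/24}$. For $|\al|\le M$,
\eqref{split} with $\rho=\jp{\nu t}^{-1/2}$ gives
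\[
\|\nabla U_\al\|_{L^\infty}\les\ep\nu\jp{\nu t}^{-9/8}+\jp{\nu t}^{1/16}D^{1/2}.
\]
By the Cauchy--Schwarz inequality and \eqref{YD}, the time integral of the last
term is
\[
\les\ep\nu\Big(\nu^{-1}\int_0^\infty\jp{\nu t}^{-9/8}dt\Big)^{1/2}\les\ep .
\]
This proves the improved form of \eqref{H2}. The bound for $u=U-v$ follows with
\eqref{v1}.
\end{proof}

\section{$L^2$ weighted estimates}

The goal of this section is the following.

\begin{proposition}\label{weighted}
For $1\le k\le N$ and $|\al|\le k-1$,
\begin{equation}\label{W}
X_k\les E_k^{1/2},\qquad
\|\NN_\al\|_{L^2}\les\tau^{-1}\|u\|_{[k]}+\ep_1\tau^{-9/8}X_k .
\end{equation}
\end{proposition}

We start from a pointwise estimate of Klainerman--Sideris type. Since $f_\al$ is a
gradient, $r\pa_rf_\al=x\dv f_\al+O(|f_\al|_{[1]})$. Insert \eqref{pa} into
$S\Psi_\al=t\pa_t\Psi_\al+r\pa_r\Psi_\al$. This gives
\[
|t\nabla\pi_\al+x\dv f_\al|+|t\dv f_\al+x\cdot\nabla\pi_\al|
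\les|\Psi_\al|_{[1]}+t|\NN_\al| .
\]
Solving for the derivatives, and using the support condition, we get
\begin{equation}\label{KS}
\jp\sigma\big(|\nabla\pi_\al|+|\dv f_\al|\big)\les|\Psi_\al|_{[1]}+t|\NN_\al| .
\end{equation}
Its first consequence is sharp decay inside the cone.

\begin{lemma}\label{inner}
If $\al$ is low, then $|\Psi_\al|\les\ep_1\tau^{-1}$ on $\mathcal I$.
\end{lemma}

\begin{proof}
For $\be+\ga=\al$, Lemma \ref{sob} gives
$\|\nabla\Phi_\ga\|_{L^4(\mathcal I')}\les\tau^{-1}$ and
$\|F_\ga\|_{L^\infty(\mathcal I')}\les\tau^{-7/8}$. By \eqref{ulow} and
\eqref{ulow2},
\[
\|\NN_\al\|_{L^4(\mathcal I')}
\les\sum\big(\tau^{-1}\|u_\be\|_{L^\infty}+\tau^{-7/8}\|\nabla u_\be\|_{L^4}\big)
\les\ep_1\tau^{-3/2}.
\]
Then \eqref{KS} and \eqref{Lp} bound $\nabla\pi_\al$ and $\dv f_\al$ in
$L^4(\mathcal I')$ by $C\ep_1\tau^{-3/2}$. Let $\zeta$ be a cutoff at scale
$\tau$, equal to $1$ on $\mathcal I$ and supported in $\mathcal I'$. Since
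$\curl f_\al=0$, the div--curl estimate in $L^4$ and \eqref{Lp} give
$\|\nabla(\zeta\Psi_\al)\|_{L^4}\les\ep_1\tau^{-3/2}$. Morrey's inequality
$\|\zeta\Psi_\al\|_{L^\infty}\les\tau^{1/2}\|\nabla(\zeta\Psi_\al)\|_{L^4}$
finishes the proof.
\end{proof}

\begin{lemma}\label{prod}
Let $\dv w=0$. For every $\ga$,
\begin{equation}\label{P1}
|\pa_iw\cdot\bar F_\ga|\les\tau^{-3/2}|w|_{[1]},\qquad
\|w\cdot\nabla\bar\Phi_\ga\|_{L^2}\les\tau^{-1}\|w\|_{[1]} .
\end{equation}
If $\ga$ is low, then
\begin{equation}\label{P2}
\|w\cdot\nabla\Psi_\ga\|_{L^2}+\|(\nabla w)^Tf_\ga\|_{L^2}
\les\ep_1\tau^{-1}\|w\|_{[1]} .
\end{equation}
If $\be$ is low and $|\ga|\le N-1$, then
\begin{equation}\label{P3}
\|u_\be\cdot\nabla\Psi_\ga\|_{L^2}+\|(\nabla u_\be)^Tf_\ga\|_{L^2}
\les\ep_1\tau^{-9/8}X_{|\ga|+1}.
\end{equation}
\end{lemma}

\begin{proof}
On $\mathcal I$, \eqref{P1} follows from \eqref{bg}, and \eqref{P2} follows from
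\eqref{pt} and Lemma \ref{inner}. By \eqref{Lp}, the contribution of $\mathcal I$
to \eqref{P3} is at most a constant times
\[
\big(\tau^{-1}\|u_\be\|_{L^\infty}+\tau^{-1/2}\|\nabla u_\be\|_{L^4}\big)X_{|\ga|+1}
\les\ep_1\tau^{-9/8}X_{|\ga|+1}.
\]

On $\mathcal O$, split vectors and derivatives into radial and angular parts. For
any pair $\Phi'=(F',P')$, the last bound in \eqref{div} gives
\begin{equation}\label{dec}
\begin{aligned}
|w\cdot\nabla\Phi'|&\les|w\cdot\om|\,|\nabla\Phi'|+\tau^{-1}|w|\,|\Phi'|_{[1]},\\
|\pa_iw\cdot F'|&\les\tau^{-1}|w|_{[1]}|F'|+|\nabla w|\,|F'\cdot\om^\perp| .
\end{aligned}
\end{equation}
For $\Phi'=\bar\Phi_\ga$, \eqref{bg} gives $|F'|\les\tau^{-1/2}$ and
$|F'\cdot\om^\perp|\les\tau^{-3/2}$, which proves the first part of \eqref{P1}.
For the second part, and for \eqref{P2}, use \eqref{div} in the forms
\[
\|(w\cdot\om)\nabla\Phi'\|_{L^2(\mathcal O)}
\les\tau^{-1}\|w\|_{[1]}\|\nabla\Phi'\|_{L^2_rL^\infty_\theta},\qquad
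|f_\ga\cdot\om^\perp|\les\ep_1\tau^{-1}.
\]
For \eqref{P3}, take $w=u_\be$ and $\Phi'=\Psi_\ga$. By \eqref{div} and
\eqref{ulow}, we have $|w\cdot\om|+\tau^{-1}|w|_{[1]}\les\ep_1\tau^{-6/5}$ on
$\mathcal O$. The last term in \eqref{dec} is bounded in $L^2(\mathcal O)$ by
\[
\|\nabla u_\be\|_{L^2_rL^\infty_\theta}
\sup_{r\ge\tau/4}\|f_\ga\cdot\om^\perp\|_{L^2_\theta}
\les\ep_1\tau^{-13/8}\|f_\ga\|_{[1]}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{weighted}]
Insert $\Phi=\bar\Phi+\Psi$ into $\NN_\al$. Each term is covered by Lemma
\ref{prod}, which proves the second estimate. The div--curl identity for
$\jp\sigma f_\al$ gives
\[
\|\jp\sigma\nabla f_\al\|_{L^2}\les\|\jp\sigma\dv f_\al\|_{L^2}+\|f_\al\|_{L^2}.
\]
By \eqref{KS}, it follows that $X_k\les\|\Psi\|_{[k]}+\|u\|_{[k]}+\ep_1X_k$. The
last term can be absorbed.
\end{proof}

\section{Energy estimates}

\begin{proposition}\label{top}
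We have $E_N^{1/2}\les\ep\tau^K$.
\end{proposition}

\begin{proof}
Let $W=\exp(-\frac14\arctan\sigma)$, so that $W\sim1$ and
\[
\pa_tW=-\tfrac14\jp\sigma^{-2}W,\qquad \nabla W=\tfrac14\jp\sigma^{-2}W\om .
\]
For $|\al|\le N$ define
\begin{gather*}
e_\al=\frac12\int W\big(|u_\al|^2+|\Psi_\al|^2\big)dx,\qquad
G_\al=\|u_\al/\jp\sigma\|_{L^2},\qquad
J_\al=G_\al^2+\nu\|\nabla u_\al\|_{L^2}^2,\\
\ell(\al)=\al_1+\al_2+2\al_3+2\al_4 .
\end{gather*}
Sums over $\be$ below are restricted to $|\be|\le N$. We claim that
\begin{equation}\label{key}
\begin{aligned}
e_\al'+c_0J_\al\le{}&C_0(1+A^2)\tau^{-1}e_\al
+C\sum_{\ell(\be)<\ell(\al)}(\tau^{-1}e_\be+J_\be)\\
&+C\ep_1\sum_\be(\tau^{-1}e_\be+J_\be)+C\,g\,E_N ,
\end{aligned}
\end{equation}
where $c_0,C_0>0$ are \emph{absolute} constants.

Assume this for the moment. Let $\mathcal E=\sum_\al\kappa^{\ell(\al)}e_\al\sim E_N$,
with $\kappa$ small in terms of $C$. For $\ep_1$ small in terms of $\kappa$, the
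terms $J_\be$ are absorbed, and we get
$\mathcal E'\le(K+1)\tau^{-1}\mathcal E+Cg\mathcal E$. By \eqref{init},
$\mathcal E\les\ep^2\tau^{K+1}\le\ep^2\tau^{2K}$, as desired.

To prove \eqref{key}, multiply \eqref{ua} by $Wu_\al$ and \eqref{pa} by
$W\Psi_\al$, and integrate. We write $\be<\al$ if $\be\le\al$ and $\be\neq\al$.
This implies $\ell(\be)<\ell(\al)$. In Steps 1 and 2, $C_*$ denotes absolute
constants.

\medskip
\emph{Step 1. The constant coefficient terms and the transport terms.}
The wave operator contributes
$-\frac18\int W\jp\sigma^{-2}|f_\al+\om\pi_\al|^2\le0$. The factor $\pa_tW$ also
contributes $-\frac18\int W\jp\sigma^{-2}|u_\al|^2$. Since $\nu\le1$,
\[
\nu\int Wu_\al\cdot\Delta u_\al\le-\frac\nu2\int W|\nabla u_\al|^2
+\frac1{32}\int W\jp\sigma^{-2}|u_\al|^2 .
\]
Together these terms are at most $-4c_0J_\al$, for an absolute constant $c_0>0$.
After an integration by parts, the commutator $\nu\Delta(\tilde u_\al-u_\al)$
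contributes at most $c_0J_\al+C\sum_{\be<\al}J_\be$.

The terms $u\cdot\nabla u_\al$ and $u\cdot\nabla\Psi_\al$ contribute
$\frac12\int(u\cdot\nabla W)(|u_\al|^2+|\Psi_\al|^2)$. By \eqref{div} on
$\mathcal O$, and by the decay of $\nabla W$ on $\mathcal I$, we have
$|u\cdot\nabla W|\les\ep_1\tau^{-1}$. This is admissible in \eqref{key}.

\medskip
\emph{Step 2. The principal terms and the pressure.}
The two terms $F\dv f_\al$ and $(\nabla u_\al)^TF$ have too many derivatives. By
\eqref{skew}, their joint contribution is
$\int (u_\al)_j\,\pa_i(WF_j)\,(f_\al)_i\,dx$. Write $F=\bar F+f$, and use the
definition of $A$ and \eqref{pt}. This integral is at most
\[
C_*A\,\tau^{-1/2}G_\al e_\al^{1/2}
+C\ep_1\big(\tau^{-1/2}G_\al E_N^{1/2}+\tau^{-1}E_N\big).
\]
The terms $u_\al\cdot\nabla\bar\Phi$ and $f_\al\dv\bar F$ have binomial
coefficient $1$. They contribute at most $C_*A\tau^{-1/2}G_\al e_\al^{1/2}$.

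The pressure contributes
$\int p_\al\,u_\al\cdot\nabla W\le C_*\|p_\al\|_{L^2}G_\al$. By the form of
$p_\al$ and by \eqref{bg}, \eqref{pt} and \eqref{ulow2},
\[
\|p_\al\|_{L^2}\le\tau^{-1/2}\Big(C_*A\,e_\al^{1/2}+C\sum_{\be<\al}e_\be^{1/2}
+C\ep_1E_N^{1/2}\Big).
\]
By Young's inequality, all terms of this step are bounded by $c_0G_\al^2$ plus the
right side of \eqref{key}. This is the only step in which $A$ enters the
coefficient of $\tau^{-1}e_\al$.

\medskip
\emph{Step 3. The other terms containing the large wave.}
Here $\be+\ga=\al$ and $\be<\al$. By \eqref{bg} and \eqref{P1},
\begin{gather*}
\int|u_\be\cdot\nabla\bar\Phi_\ga||\Psi_\al|\les\tau^{-1/2}G_\be e_\al^{1/2},\qquad
\int|u_\al||f_\be||\dv\bar F_\ga|\les\tau^{-1/2}G_\al e_\be^{1/2},\\
\int|(\nabla u_\be)^T\bar F_\ga||f_\al|\les\tau^{-3/2}E_N .
\end{gather*}
It remains to consider $I=\int|u_\al\cdot\bar F_\ga||\dv f_\be|$.

If $\al_1+\al_2\ge1$, then $u_\al=\pa_iu_{\al'}$ with $|\al'|\le N-1$. Then
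\eqref{P1} gives $I\les\tau^{-3/2}E_N$.

If $\al_1=\al_2=0$, then $\ell(\be)\le\ell(\al)-2$. Hence $\pa_if_\be=f_{\be'}$
with $\ell(\be')<\ell(\al)$ and $|\be'|\le N$. By \eqref{bg},
$I\les\tau^{-1/2}G_\al\sum_{\ell(\be')<\ell(\al)}e_{\be'}^{1/2}$.

In Young's inequality we put the large constants on the factors of lower $\ell$.
The sum of all terms of this step is then at most
\[
c_0G_\al^2+\tau^{-1}e_\al+C\sum_{\ell(\be)<\ell(\al)}(\tau^{-1}e_\be+J_\be)+CgE_N .
\]

\medskip
\emph{Step 4. The remaining nonlinear terms.}
Each is bounded by the second line of \eqref{key}, as follows. Recall that
$X_N\les E_N^{1/2}$.

(a) $\int|u_\be\cdot\nabla\Psi_\ga||\Psi_\al|$, with $\ga<\al$. If $\ga$ is low,
\eqref{pt} gives the bound
$C\ep_1(\tau^{-1/2}G_\be E_N^{1/2}+\tau^{-1}E_N)$. If $\be$ is low, \eqref{P3}
gives $CgE_N$.

(b) $\int|(\nabla u_\be)^Tf_\ga||f_\al|$, with $\be<\al$. If $\be$ is low, the
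bound is $CgE_N$. If $\ga$ is low, \eqref{P2} gives $C\ep_1\tau^{-1}E_N$.

(c) $\int|u_\al||f_\ga||\dv f_\be|$, with $\be<\al$. If $\be$ is low, \eqref{pt}
gives $C\ep_1(\tau^{-1/2}G_\al E_N^{1/2}+\tau^{-1}E_N)$. If $\ga$ is low, the bound
is
\[
\|f_\ga\|_{L^\infty}G_\al\|\jp\sigma\nabla f_\be\|_{L^2}
\les\ep_1\tau^{-1/2}G_\al E_N^{1/2}.
\]

(d) $\int|u_\be\cdot\nabla u_\ga||u_\al|$, with $\ga<\al$. If $\ga$ is low, the
bound is $CgE_N$. If $\be$ is low, write $u_\be=U_\be-v_\be$. By \eqref{ulow2},
the bound is
\[
CgE_N+C\ep_1\nu\jp{\nu t}^{-9/16}\|\nabla u_\ga\|_{L^2}E_N^{1/2}
\les gE_N+\ep_1J_\ga .
\]

The commutator in Step 1 and the terms of Steps 2 and 3 use at most $3c_0J_\al$ of
the dissipation. This proves \eqref{key}.
\end{proof}

\section{Proof of Proposition \ref{boot}}

\begin{proof}
The unweighted energy estimate for \eqref{pa}, combined with \eqref{W}, gives for
$k\le N-1$
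\begin{equation}\label{flat}
\|\Psi(t)\|_{[k]}\les\ep+\int_0^t\big(\jp s^{-1}\|u\|_{[k+1]}
+\jp s^{-9/8}X_{k+1}\big)\,ds .
\end{equation}

\emph{Step 1. Descent.} Let $5\le k\le N$ and $\frac18\le p\le K$. We claim that
\begin{equation}\label{descent}
E_k^{1/2}\les\ep\tau^p\quad\Longrightarrow\quad E_{k-5}^{1/2}\les\ep\tau^{p-1/16}.
\end{equation}
Indeed, $X_k\les\ep\tau^p$ by \eqref{W}. Lemma \ref{crude} then gives
$\|u\|_{[k-4]}\les\ep\tau^{p-1/16}$. So the integrand in \eqref{flat} at order
$k-5$ is $\les\ep\jp s^{p-17/16}$. Since $p>\frac1{16}$, this proves
\eqref{descent}.

By Proposition \ref{top}, we may start with $k=N$ and $p=K$. Apply \eqref{descent}
$16K-1$ times. Since $N-80K=N/2+20\ge M+7$, we arrive at
\[
X_{M+7}\les E_{M+7}^{1/2}\les\ep\tau^{1/16}.
\]

\emph{Step 2. The improved bounds.} Lemma \ref{fine} now applies. It improves
\eqref{H2} and gives $\|u\|_{[M+1]}\les\ep\tau^{-1/5}$. By \eqref{W},
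\[
\|\NN_\al\|_{L^2}\les\ep\tau^{-6/5}+\ep\tau^{-17/16}\qquad(|\al|\le M),
\]
which proves \eqref{concl}. Next, \eqref{flat} gives $\|\Psi\|_{[M]}\les\ep$.
Hence $X_M\les E_M^{1/2}\les\ep$.

\emph{Step 3. The support.} By \eqref{div}, $|u\cdot\om|\le C\ep\tau^{-6/5}$ for
$r\ge t+R$. Let $\rho(0)=R$ and $\rho'=1+C\ep\tau^{-6/5}$. The circle $r=\rho(t)$
moves outward at least as fast as the characteristics of $D_t^2-\Delta$. By finite
speed of propagation, $\phi$ and $P$ vanish for $r\ge\rho(t)$. For small $\ep$ we
have $\rho(t)\le t+R+\frac12$. This completes the proof.
\end{proof}

\end{document}
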